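# Exterior stability of isolated singularities by Riemann's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadar and Kehrberger proved that a large class of Type I and Type II blow-up solutions of nonlinear wave equations extend from the backward light cone of the singularity up to, and weakly across, the Cauchy horizon. Their proof rests on a scattering theory for quasilinear wave equations. We give a short, self-contained proof. Outside the light cone, the Riemann functions of all spherical harmonics obey one elementary bound. The problem therefore becomes a Volterra equation in two variables, which a single contraction solves up to the horizon. No symmetry is assumed for the power nonlinearity. The proof needs no rate of convergence to the background, so it also covers the case excluded from the original theorem.

## 1. Introduction

### 1.1 The theorem

On $\mathbb R^{1+d}$ let $\Box=-\partial_t^2+\sum_i\partial_{x_i}^2$, $r=|x|$, $u=(t-r)/2$ and $v=(t+r)/2$, so that $r=v-u$. We consider

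$$\text{(NW)}\quad \Box\phi+\phi^p=0,\qquad\qquad \text{(WM)}\quad \Box\phi-\frac{K(d+K-2)}{2r^2}\sin 2\phi=0 .$$

Equation (WM) describes $K$-corotational wave maps, and there $\phi$ is radial. No symmetry is assumed in (NW). Both equations have the form

$$\Box\phi+r^{-c-2}g(r^c\phi)=0,\qquad g\in C^\infty(\mathbb R),\tag{1}$$

with $c=2/(p-1)$ for (NW) and $c=0$ for (WM). The sign of $g$ plays no role. We take $p$ to be an integer; for other $p$, see the remark in Section 5.

The singularity is at $u=v=0$, and the Cauchy horizon is $\{u=0,\ v>0\}$. The data lie on

$$\mathcal C=\{v=0,\ -1\le u<0\},\qquad \underline{\mathcal C}=\{u=-1,\ 0\le v\le \tfrac1{10}\}.$$

A *background* is a solution $\phi_0=r^{-c}z_0(v/r)$ of (1) with $z_0$ smooth near $[0,1]$.

The table lists the cases of [1, Conjectures 1.1–1.3], with their original labels. "Power" means $\omega(r)=r^b$ for some $b>0$.

| Case | Equation | $\phi_0$ | Rate $\omega(r)$ |
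|---|---|---|---|
| (a) | WM, $d\ge3$, $K=1$ | self-similar | power |
| (b) | NW, $(d,p)=(7,3)$ | self-similar | power |
| (c), (f) | WM, $d=2$, $K=1$ | $0$ | power |
| (d), (e) | NW, $(d,p)=(3,5),(4,3)$ | $0$ | power |
| (g) | WM, $d=2$, $K=1$ | $0$ | $e^{-\sqrt{\log(1/r)}}$ |
| (h) | WM, $d=2$, $K\ge2$ | $0$ | $(\log(2/r))^{-1/(2K-2)}$ |
| (i) | NW, $(d,p)=(4,3)$ | $0$ | $e^{-\sqrt{\log(1/r)}}$ |
| (j) | WM, $d\ge7$, $K=1$ | $\pi/2$ | power |
| (k) | NW, $d\ge11$, $p>1+\frac4{d-4-2\sqrt{d-1}}$ | $c_{p,d}\,r^{-c}$ | power |

In each case, a *$k$-regular solution* in the sense of [1] is a solution on
$$\mathcal X=(\{v\le0\}\cup\{t\le-0.9\})\cap\{-1\le u<0\}$$
with the following two properties. Here $\Omega$ denotes the rotation fields.

**(K1)** On $\mathcal C$ we have $|Z(\phi-\phi_0)|\le A\,r^{-c}\omega(r)$ for every product $Z$ of at most $k$ of the fields $u\partial_u$, $\Omega$, $r\partial_t$. In cases (c)–(e), we use this for Theorem 1 only when $Z$ contains no factor $r\partial_t$.

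**(K2)** Except in cases (c)–(e), $\phi$ is $C^k$, also across $\mathcal C$. In cases (c)–(e) it is $C^\beta$ across $\mathcal C$ with $k$ conormal derivatives. In particular, $\phi|_{\underline{\mathcal C}}$ is then a $C^k$ function plus a function whose derivatives of order at most $k$ in $v\partial_v,\Omega$ are $O(v^\beta)$; see [1, Definition 3.2].

The exponent $\beta$ is any number below $\nu-\frac12$ in (c), and below $\nu/2$ in (d) and (e), where $\nu>1$. So we may take $\beta>\frac12$.

**Theorem 1.** *Let $k\ge d+7$, and let $\phi$ be a $k$-regular solution in any of the cases (a)–(k). There is $v_1>0$ with the following properties.*

1. *The characteristic problem with data $\phi|_{\mathcal C\cup\underline{\mathcal C}}$ has a $C^2$ solution in all of $\mathcal D_{v_1}=\{-1\le u<0,\ 0<v<v_1\}$. This solution extends $\phi$, is continuous on $\overline{\mathcal D_{v_1}}\setminus\{0\}$, and satisfies $|\phi-\phi_0|\le Cr^{-c}$.*
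2. *For every $v_2\in(0,v_1)$ there is $u_1>0$ such that $\phi$ extends across the Cauchy horizon to a continuous weak solution on $\{-1\le u\le u_1,\ v_2\le v\le v_1\}$.*

*For a given equation and given exponents, $v_1$ depends only on the norms of the data on $\mathcal C\cup\underline{\mathcal C}$ in (K1) and (K2), and on $\|z_0\|_{C^k([0,1])}$.*

Without case (h), and with $v_2=v_1/2$, this is the main theorem of Kadar and Kehrberger [1, Theorem 1.3]. As in [1], the properties (K1) and (K2) are hypotheses.

### 1.2 Previous results and what is new

To my knowledge, the only earlier proof is that of [1]. It subtracts a Taylor polynomial at $\mathcal C$, sends the singularity to spacelike infinity by an inversion, and applies the scattering theory of [2]. That theory uses weighted energy currents, commutation with vector fields, weighted Sobolev embeddings and a nonlinear bootstrap. To cross the horizon, [1] uses an improved regularity theorem from [2] and Rendall's local existence theorem [3]. Cases (g) and (i) are treated in separate remarks that adapt [2], and (h) is left out.

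Several other results cover parts of the problem.

- For regular characteristic data, local existence is classical [3, 4].
- For certain self-similar solutions, stability is known in regions that approach the horizon but do not reach it [5, 6].
- In the energy-critical cases, existence of the horizon also follows from critical local well-posedness, given convergence in the energy space [1, Remark 1.4].

The contribution of this paper is the proof. Of the steps above it keeps only the Taylor polynomial. The rest is replaced by an ODE inequality (Lemma 2), one integral (Lemma 3) and the contraction principle. There are no spacetime energy estimates and no inversion, and no existence theorem for wave equations is quoted.

The argument also gives more than the original theorem. Convergence to the background may be arbitrarily slow (Theorem 4), which settles case (h). For wave maps, existence and extension need no derivative bounds on $\mathcal C$ (Proposition 6).

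The ingredients are classical: Riemann's function for the Euler–Poisson–Darboux equation [7], a variant of Sonin's monotonicity argument [8, §7.31], and Bielecki's exponentially weighted norms [9]. Using angular regularity in place of radial symmetry is a familiar idea; see for example [10]. The Taylor subtraction, and the idea of absorbing a critical potential with a weight in $v/r$, come from [1, 2].

Sections 2–5 prove Theorem 1. Section 6 contains complements that this proof does not need.

## 2. Reduction to two variables

Put
$$m=\frac{d-1}2,\qquad \sigma=m-c,\qquad y=\frac vr,\qquad G(z)=g(z)-m(m-1)z .$$
Let $\Delta$ be the Laplacian of the unit sphere $S^{d-1}$. Let $H^q=H^q(S^{d-1})$, with norm $\|f\|_q=\|(1-\Delta)^{q/2}f\|_{L^2}$. We use the standard Sobolev and Moser estimates [11, Ch. 13, §§2–3] in the following form.

> For an integer $q>m$, the space $H^q$ is an algebra embedded in $C^0$. For smooth $G$, the map $z\mapsto G(z)$ is smooth on $H^q$, and it and each of its derivatives are bounded on bounded sets.

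We regard functions on spacetime as functions of $(u,v)$ with values in $H^q$. All our constructions preserve radial functions.

For $\Psi=r^m\phi$, equation (1) reads

$$\partial_u\partial_v\Psi=r^{-2}\Delta\Psi+r^{\sigma-2}G(r^{-\sigma}\Psi).\tag{2}$$

For $\psi=r^m(\phi-\phi_0)$ it reads

$$\partial_u\partial_v\psi=\mathcal F[\psi]:=r^{-2}\big(\Delta\psi+N[\psi]\big),\tag{3}$$

where

$$N[\psi]=r^\sigma\big(G(z_0+r^{-\sigma}\psi)-G(z_0)\big)=\psi\int_0^1G'(z_0+\theta r^{-\sigma}\psi)\,d\theta .\tag{4}$$

Let $f$ be continuous in $H^q$ and $F$ continuous in $H^{q-2}$. We say that $f$ *solves* $\partial_u\partial_vf=F$ if
$$f(u_+,v_+)-f(u_-,v_+)-f(u_+,v_-)+f(u_-,v_-)=\int_{u_-}^{u_+}\!\!\int_{v_-}^{v_+}F\,dv\,du$$
for every rectangle in its domain on which $r>0$. This implies the equation in the sense of distributions. The identity is additive in the rectangle and passes to limits, which gives the following principle.

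**Gluing.** *A continuous $H^q$-valued function, $q>m$, that solves (2) on both sides of a line $u=\mathrm{const}$ or $v=\mathrm{const}$ also solves it across that line.*

## 3. The linear estimate

Primes on $u,v,r,y$ refer to the point of integration. Thus $r'=v'-u'$ and $y'=v'/r'$.

**Lemma 2.** *Let $B=[u_-,u_+]\times[v_-,v_+]$ with $u_+<v_-$, and let $F\in C(B;H^q)$. The problem*
$$\partial_u\partial_vw=r^{-2}\Delta w+F,\qquad w=0\ \text{ on }\{u=u_-\}\cup\{v=v_-\},$$
*has a unique solution in $C(B;H^q)$. It is*

$$SF(u,v)=\int_{v_-}^v\!\int_{u_-}^u\mathcal R(\xi)F(u',v')\,du'\,dv',\qquad \xi=\frac{(u-u')(v-v')}{rr'},\tag{5}$$

*where the operators $\mathcal R(\xi)$ are strongly continuous in $\xi\in[0,1)$ and satisfy*

$$\|\mathcal R(\xi)\|_{H^q\to H^q}^2\le\frac1{1-\xi}\le\frac{\min(r,r')}{v'-u}.\tag{6}$$

*Proof.* Direct computation gives
$$1-\xi=\frac{(v'-u)(v-u')}{rr'},\qquad \xi_u\xi_v=\frac{\xi(1-\xi)}{r^2},\qquad \xi_{uv}=\frac{1-2\xi}{r^2}.$$
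So $0\le\xi<1$. The second inequality in (6) follows from $v-u'\ge\max(r,r')$.

For $\mu\ge0$ define $R=R_\mu(\xi)=\sum_j c_j\xi^j$ by $c_0=1$ and $(j+1)^2c_{j+1}=(j(j+1)-\mu)c_j$. The series converges for $|\xi|<1$ and solves Legendre's equation
$$\xi(1-\xi)R_{\xi\xi}+(1-2\xi)R_\xi+\mu R=0 .$$
This equation implies
$$\frac{d}{d\xi}\Big[(1-\xi)\big(\mu R^2+\xi(1-\xi)R_\xi^2\big)\Big]=-\mu R^2-(1-\xi)^2R_\xi^2\le0 .$$
The bracket equals $\mu$ at $\xi=0$. Hence $(1-\xi)R_\mu^2\le1$ on $[0,1)$ for every $\mu>0$. The same bound holds for $R_0\equiv1$.

Let $\mathcal R(\xi)$ multiply the eigenspace $\{-\Delta f=\mu f\}$ by $R_\mu(\xi)$. Then (6) holds. Strong continuity follows because finite sums of spherical harmonics are dense. Thus $SF\in C(B;H^q)$.

By the formulas for $\xi_u\xi_v$ and $\xi_{uv}$,
$$\partial_u\partial_vR_\mu(\xi)=-\mu r^{-2}R_\mu(\xi).$$
Also $R_\mu(\xi)\equiv1$ on $\{u=u'\}$ and on $\{v=v'\}$. Differentiating (5) now shows that each harmonic coefficient of $SF$ solves its equation. Hence so does $SF$.

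For uniqueness, each coefficient $f$ of the difference of two solutions satisfies $|f(u,v)|\le C\int_{v_-}^v\int_{u_-}^u|f|$. Iteration gives $|f|\le\sup|f|\,(C|B|)^j/(j!)^2$ for every $j$, so $f=0$. ∎

For the rest of Sections 3 and 4, fix an integer $s>m+2$ and a **non-integer** $a\ge\max(\sigma,\frac12)$. Write
$$n=\lfloor a\rfloor,\qquad\gamma=a-n\in(0,1),\qquad\varepsilon=\frac{1-\gamma}2\in(0,\tfrac12).$$
Let $Q=[-1,0]\times[0,v_1]$ with $v_1\le\frac1{10}$. On $Q\setminus\{0\}$ we have $0\le y\le1$, $1-y=|u|/r$ and $r\le2$. Unless stated otherwise, $S$ is based at the corner $(-1,0)$.

**Lemma 3.** *Let $F:[-1,0)\times[0,v_1]\to H^s$ be continuous. Suppose that $\|F\|_s\le r^{-2}v^af(y)$ for $v>0$, where $\int_0^1f(\tau)\tau^{-\varepsilon}d\tau<\infty$. Then $SF$ extends continuously to $Q$, and*

$$\|SF(u,v)\|_s\le\frac{v^a}{\varepsilon}\int_0^yf(\tau)\,\tau^{-\varepsilon}\,d\tau .\tag{7}$$

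*Proof.* Since $u\le0$, we have $r/(v'-u)\le v/v'$ and $r'/(v'-u)\le1/y'$. So (6) gives
$$\|\mathcal R(\xi)\|\le(v/v')^{\frac12-\varepsilon}(y')^{-\varepsilon}.$$
For fixed $v'$, substitute $\tau=y'$ for $u'$. Then $d\tau=v'(r')^{-2}du'$ and $\tau\le y$. Therefore
$$\|SF\|_s\le\int_0^v\Big(\frac v{v'}\Big)^{\frac12-\varepsilon}(v')^{a-1}dv'\int_0^yf(\tau)\tau^{-\varepsilon}d\tau .$$
The first integral equals $v^a/(a-\frac12+\varepsilon)\le v^a/\varepsilon$.

Formula (5) still makes sense at $u=0$. Replacing $v$ by $v_1$ in the bound for $\mathcal R$ gives an integrable majorant independent of $(u,v)$. Continuity on $Q$ follows by dominated convergence. ∎

## 4. Existence up to and across the horizon

We describe the data by a polynomial in $v$ and a remainder. Let $b_0,\dots,b_n\in C([-1,0);H^{s+2})$ and $h\in C([0,\frac1{10}];H^{s+2})$, and set
$$T(u,v)=\sum_{j=0}^n b_j(u)\frac{v^j}{j!}.$$
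We make two assumptions.

**(H1)** There is a bounded nondecreasing function $\eta$ on $[0,\infty)$ with $\eta(0+)=0$ such that
$$\|b_j(u)\|_{s+2}\le\eta(|u|)\,|u|^{a-j},\qquad\|h(v)\|_{s+2}\le\eta(v)\,v^a .$$

**(H2)** The transport equations $\partial_ub_{j+1}=\partial_v^j\mathcal F[T]\big|_{v=0}$ hold in $H^s$ for $0\le j<n$.

Condition (H2) is empty when $n=0$.

**Theorem 4.** *Assume (H1) and (H2). There is $v_1>0$, depending only on $d,c,g,s,a,\eta$ and $\|z_0\|_{C^n([0,1])}$, such that (3) has a solution $\psi\in C(Q;H^s)$ with*
$$\psi(u,0)=b_0(u),\qquad\psi(-1,v)=T(-1,v)+h(v),\qquad\|\psi\|_s\le Cr^a .$$
*It is the only continuous $H^s$-valued solution with these data on any rectangle $[-1,u_+]\times[0,v_+]\subset Q$ with $u_+<0$.*

*For each $v_2\in(0,v_1)$ there is $u_1>0$ such that $\Psi=r^m\phi_0+\psi$ extends to a continuous $H^{s-2}$-valued solution of (2) on $[-1,u_1]\times[v_2,v_1]$.*

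*Proof.* In Steps 1 and 2, constants do not depend on $v_1$. Since $|u|,v\le r$ and $a>n$, (H1) gives

$$\|\partial_v^jT\|_{s+2}\le3\eta(r)\,r^{a-j}\qquad(0\le j\le n).\tag{8}$$

It also shows that $T$ extends continuously to $Q$, with $T=0$ on $\{u=0\}$.

Let $M=4\sup\eta+1$. If $\|\psi\|_s\le Mr^a$, then $z_0+r^{-\sigma}\psi$ lies in a fixed ball of $H^s$, because $a\ge\sigma$. So there is $L\ge1$ such that

$$\|N[\psi]-N[\tilde\psi]\|_s\le L\|\psi-\tilde\psi\|_s\qquad\text{whenever }\|\psi\|_s,\|\tilde\psi\|_s\le Mr^a .\tag{9}$$

**Step 1: the error of $T+h$.** The function $E=\mathcal F[T+h]-\partial_u\partial_vT$ is continuous for $u<0$. We claim that

$$\|E\|_s\le C\eta(r)\,\frac{v^n|u|^{\gamma-1}}r=C\eta(r)\,r^{-2}v^a\,y^{-\gamma}(1-y)^{\gamma-1}.\tag{10}$$

By (9) and (H1), $\|\mathcal F[T+h]-\mathcal F[T]\|_s\le C\eta(r)r^{-2}v^a$, which is within this bound. It remains to estimate $E_0=\mathcal F[T]-\partial_u\partial_vT$.

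By (8) and $a\ge\sigma$, we have $\|\partial_v^j(z_0+\theta r^{-\sigma}T)\|_s\le Cr^{-j}$ for $j\le n$. The product and chain rules in (3) and (4) then give
$$\|\partial_v^n\mathcal F[T]\|_s\le C\eta(r)\,r^{a-2-n}=C\eta(r)\,r^{\gamma-2}.$$

If $n=0$, then $E_0=\mathcal F[T]$, and (10) follows from $r^{\gamma-1}\le|u|^{\gamma-1}$.

If $n\ge1$, then (H2) says that $\partial_u\partial_vT$ is the Taylor polynomial of $\mathcal F[T]$ at $v=0$ of degree $n-1$. Taylor's formula gives
$$\|E_0\|_s\le C\eta(r)v^{n-1}\int_0^v(v'-u)^{\gamma-2}dv'=C\eta(r)v^{n-1}|u|^{\gamma-1}\,\frac{1-(1-y)^{1-\gamma}}{1-\gamma}.$$
Since $1-(1-y)^{1-\gamma}\le y=v/r$, this proves (10).

Now $\eta(r)=\eta(v/y)\le\eta(v_1/y)$. Lemma 3 therefore gives $SE\in C(Q;H^s)$ and

$$\|SE\|_s\le\delta(v_1)\,v^a,\qquad\delta(v_1)=C\int_0^1\eta(v_1/\tau)\,\tau^{-\frac{1+\gamma}2}(1-\tau)^{\gamma-1}d\tau .\tag{11}$$

Both exponents exceed $-1$. By dominated convergence, $\delta(v_1)\to0$ as $v_1\to0$.

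**Step 2: the contraction.** Put $\lambda=4L/\varepsilon$. Let $X$ be the Banach space of those $w\in C(Q;H^s)$ for which
$$\|w\|_X=\sup_{v>0}\,v^{-a}e^{-\lambda\sqrt y}\,\|w(u,v)\|_s<\infty .$$
On the ball $\|w\|_X\le e^{-\lambda}$ define
$$\Gamma w=SE+S\Big(r^{-2}\big(N[T+h+w]-N[T+h]\big)\Big).$$
In this ball $\|w\|_s\le v^a$, so $\|T+h+w\|_s\le Mr^a$ and (9) applies. By Lemma 3 and $\tau^{-\varepsilon}\le\tau^{-1/2}$,
$$\|\Gamma w-\Gamma\tilde w\|_s\le\frac L\varepsilon\|w-\tilde w\|_X\,v^a\int_0^ye^{\lambda\sqrt\tau}\frac{d\tau}{\sqrt\tau}\le\frac12\|w-\tilde w\|_X\,v^ae^{\lambda\sqrt y}.$$
By (11), $\|\Gamma0\|_X\le\delta(v_1)$. Choose $v_1$ so that $\delta(v_1)\le\frac12e^{-\lambda}$. Then $\Gamma$ is a contraction of the ball into itself.

Let $w$ be its fixed point. The function $\psi=T+h+w$ is continuous on the closed rectangle $Q$, takes the required data, and satisfies $\|\psi\|_s\le Mr^a$. It solves (3) for $u<0$ by Lemma 2, and up to $u=0$ by continuity.

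**Step 3: uniqueness.** On a rectangle with $u_+<0$, both $r^{-1}$ and the kernel in (5) are bounded. By Lemma 2, two solutions with the same data satisfy
$$\psi-\tilde\psi=S\big(r^{-2}(N[\psi]-N[\tilde\psi])\big).$$
Hence $\|\psi-\tilde\psi\|_s\le C\int_0^v\int_{-1}^u\|\psi-\tilde\psi\|_s$. Iterating as in Lemma 2 gives $\psi=\tilde\psi$.

**Step 4: crossing the horizon.** Let $\Psi_*(v)=\Psi(0,v)$, which lies in $C([v_2,v_1];H^s)$. Let $B=[0,u_1]\times[v_2,v_1]$ with $u_1\le v_2/2$, and let $S_B$ be the operator (5) on $B$. By (6), its kernel is bounded by $(2v_1/v_2)^{1/2}$. So $S_B$ has norm $O(u_1)$ on $C(B;H^{s-2})$.

On the unit ball of this space consider the map
$$w\longmapsto S_B\Big(r^{-2}\Delta\Psi_*+r^{\sigma-2}G\big(r^{-\sigma}(\Psi_*+w)\big)\Big).$$
We have $r\ge v_2/2$ and $s-2>m$. So the argument of $S_B$ is bounded and Lipschitz in $w$, uniformly in $u_1$. For small $u_1$ the map is therefore a contraction of the ball into itself.

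If $w$ is its fixed point, then $\Psi_*+w$ solves (2) on $B$ and equals $\Psi$ on $\{u=0\}$. The gluing principle completes the proof. ∎

**Remark.** The condition $\eta(0+)=0$ cannot be dropped. For $(d,p)=(3,5)$, the solution $(3/4)^{1/4}(-t)^{-1/2}$ satisfies the bounds in (H1) with $\phi_0=0$, $a=\frac12$ and constant $\eta$. It blows up on all of $\{t=0\}$.

## 5. Proof of Theorem 1

Take $s=\lfloor m\rfloor+5$. We will choose $a$ so that $n\le\lfloor m\rfloor$. Then $k\ge d+7\ge s+n+3$. For the given solution, put
$$\psi=r^m(\phi-\phi_0),\qquad b_j(u)=\partial_v^j\psi(u,0),\qquad h(v)=\psi(-1,v)-T(-1,v).$$
The rotation fields span the tangent spaces of the sphere. So pointwise bounds on $\Omega^\alpha f$ for $|\alpha|\le q$ control $\|f\|_q$.

**The energy-critical cases (c)–(i).** Here $(m,c)$ is $(\frac12,0)$, $(1,\frac12)$ or $(\frac32,1)$, so $\sigma=\frac12$. Take $a=\frac12$. Then $n=0$ and (H2) is empty. By (K1) and (K2),
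$$\|b_0(u)\|_{s+2}\le C\omega(|u|)\,|u|^{1/2},\qquad\|h(v)\|_{s+2}\le Cv^\beta$$
for some $\beta\in(\frac12,1)$. Since $\omega(r)\to0$ as $r\to0$, (H1) holds.

**The supercritical cases (a), (b), (j), (k).** Here $1\le\sigma\le m$, $\omega=r^b$, and $\phi$ is $C^k$. Choose
$$\sigma<a<\min(\sigma+b,\ \lfloor\sigma\rfloor+1),$$
so that $n=\lfloor\sigma\rfloor$. We have
$$r\partial_v=2r\partial_t+\frac r{|u|}\,u\partial_u .$$
The coefficient $r/|u|$ is smooth and homogeneous of degree zero near $\mathcal C$. So (K1) also bounds the derivatives $r^j\partial_v^j$ on $\mathcal C$. Together with Taylor's theorem on $\underline{\mathcal C}$, this gives
$$\|b_j(u)\|_{s+2}\le C|u|^{\sigma+b-j},\qquad\|h(v)\|_{s+2}\le Cv^{n+1}.$$
Thus (H1) holds.

For (H2), differentiate (3) $j$ times in $v$ and set $v=0$. The right side involves only $b_0,\dots,b_j$, so it is unchanged when $\psi$ is replaced by $T$.

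**Conclusion.** Theorem 4 applies in every case, with $\eta$ determined by the exponents and the norms in (K1) and (K2). It gives a solution on $\overline{\mathcal D_{v_1}}\setminus\{0\}$ with $|\phi-\phi_0|\le Cr^{a-m}\le Cr^{-c}$. It also gives the weak extension in part 2.

The set $\mathcal X\cap\{0\le v\le v_1\}$ is a union of rectangles with corner $(-1,0)$. By uniqueness, the new solution agrees there with the given one. By gluing along $\mathcal C$, it extends $\phi$.

It remains to show that the solution is $C^2$. The integrated equation gives

$$\partial_u\psi=\partial_u\psi(u,0)+\int_0^v\mathcal F[\psi]\,dv',\qquad\partial_v\psi=\partial_v\psi(-1,v)+\int_{-1}^u\mathcal F[\psi]\,du' .\tag{12}$$

The data are $C^2$ with values in $H^s$, for $u<0$ and $v>0$ respectively. So $\partial_u\psi$ is continuous in $H^{s-2}$ on $Q\cap\{u<0\}$, and $\partial_v\psi$ is continuous in $H^{s-2}$ on $Q\cap\{v>0\}$. Then $\partial_u\mathcal F[\psi]$ and $\partial_v\mathcal F[\psi]$ are continuous in $H^{s-4}$ on these respective sets, and we may differentiate (12) once more. Since $s-4>m$, Sobolev embedding gives $\phi\in C^2(\mathcal D_{v_1})$. ∎

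**Remark (non-integer $p$).** The solutions in case (k) are constructed for odd integers $p$ [12, Theorem 1.1]. The proof also covers non-integer $p$ with $\phi>0$. In that case $r^c\phi\ge2z_*$ on $\mathcal C$ for some $z_*>0$, because $r^c\phi\to c_{p,d}>0$. Modify $g$ on $(-\infty,z_*)$ to make it smooth, and solve the modified problem. From $\psi=T+h+w$, (H1) and $0<a-\sigma<1$ we get
$$\big\|r^{-\sigma}\psi(u,v)-|u|^{-\sigma}b_0(u)\big\|_s\le C(r^{a-\sigma}y+v^{a-\sigma})\le Cv^{a-\sigma}.$$
So $r^c\phi>z_*$ when $v_1$ and $u_1$ are small, and the modification has no effect.

## 6. Complements

### 6.1 Regularity at the horizon

The formulas (12) also give the conormal description of the solution near the horizon that accompanies the theorem in [1, Corollary 3.1(b)].

**Proposition 5.** *In Theorem 4, suppose also that $s-2J>m$, that $b_0$ and $h$ are $C^J$ in $H^s$ for $u<0$ and $v>0$, and that $\|\partial_u^ib_0\|_s\le C|u|^{a-i}$ for $i\le J$. Then $\psi\in C^J(\mathcal D_{v_1})$, and for $v\ge v_2>0$,*
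$$|\partial_u^i\partial_v^j\Omega^\alpha\psi|\le C_{v_2}\big(1+|u|^{a-i}\big)\qquad(i+j+|\alpha|\le J).$$

*Proof.* Put $\kappa=r/|u|\ge1$ and $e_i=\max(i-a,0)$. We have $e_i+e_l\le e_{i+l}$, which lets us apply the product and chain rules to the bounds below.

First we show, by induction on $i\le J$, that $\partial_u^i\psi$ is continuous on $Q\cap\{u<0\}$ and
$$\|\partial_u^i\psi\|_{s-2i}\le Cr^{a-i}\kappa^{e_i}=C\max(r^{a-i},|u|^{a-i}).$$
The case $i=0$ is Theorem 4. If the bound holds up to $i<J$, then (3) and (4) give
$$\|\partial_u^i\mathcal F[\psi]\|_{s-2i-2}\le Cr^{a-i-2}\kappa^{e_i}.$$
The right side is $Cr^{a-i-2}$ if $i<a$, and $C|u|^{a-i}r^{-2}$ if $i>a$. Since $a\notin\mathbb Z$, its integral over $[0,v]$ is at most $C\max(r^{a-i-1},|u|^{a-i-1})$ in both cases. The first formula in (12) closes the induction.

Next we show, by induction on $i+j\le J$, that on $\{v\ge v_2,\ u<0\}$ the derivative $\partial_u^i\partial_v^j\psi$ is continuous and
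$$\|\partial_u^i\partial_v^j\psi\|_{s-2i-2j}\le C|u|^{-e_i}.$$
Here $r\ge v_2$. So such bounds for $\psi$ imply the same bounds for $\mathcal F[\psi]$, with two fewer angular derivatives. The case $j=0$ was proved above. For $i=0$, differentiate the second formula in (12). For $i,j\ge1$, use $\partial_u^i\partial_v^j\psi=\partial_u^{i-1}\partial_v^{j-1}\mathcal F[\psi]$. Sobolev embedding finishes the proof. ∎

If $J>n$, then $\partial_u^{n+1}\psi=O(|u|^{\gamma-1})$ is integrable in $u$. Taylor's formula at $u=0$ then splits $\psi$ into two parts. One is a polynomial in $u$ with $C^{J-n-1}$ coefficients. The other is a remainder whose derivatives of order at most $J-n-1$ in $u\partial_u,\partial_v,\Omega$ are $O(|u|^a)$.

Suppose that (K1) holds with $r^{-c}\omega=r^{a_0}$, $a_0>-c$, and that the regularity across $\mathcal C$ exceeds $a_0+m$, as in [1, Definition 3.2]. For $k$ large, the verification in Section 5 then works for every non-integer $a\in(\sigma,a_0+m)$. This gives the exponent $a_0+\frac{d-1}2-$ of [1], with $v_1$ depending on $a$ and $J$.

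When $\phi$ is $C^k$ across $\mathcal C$, the second induction also works down to $v=0$, locally in $u<0$. The $v$-derivatives on the two sides of $\mathcal C$ obey the same recursion, obtained from (12), so they agree. The extension is then $C^J$ across $\mathcal C$.

### 6.2 Wave maps without derivative bounds

**Proposition 6.** *For (WM), take continuous radial data on $\mathcal C\cup\underline{\mathcal C}$ such that*
$$|\phi|\le Ar^{1-d/2}\ \text{ on }\mathcal C,\qquad|\phi(-1,v)-\phi(-1,0)|\le Av^{1/2},$$
*where $\phi$ is written in the coordinates $(u,v)$. Then a continuous weak solution exists on $\overline{\mathcal D_{1/10}}\setminus\{0\}$, and it extends across the horizon as in Theorem 1.*

*Proof.* Take $\phi_0=0$ and $a=\frac12$, and work with real-valued functions of $(u,v)$. Lemma 3 used only $a\ge\frac12$, so it still applies. The function $G$ is globally Lipschitz, so (9) holds without any size restriction.

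The hypotheses give $|T+h|\le Cr^{1/2}$, and hence
$$|E|\le Cr^{-3/2}=Cr^{-2}v^{1/2}y^{-1/2}.$$
By Lemma 3, $SE\in X$. The estimate in Step 2 shows that $\Gamma$ is a contraction on all of $X$, with $v_1=\frac1{10}$. Step 4 is unchanged. ∎

The condition on $\mathcal C$ holds whenever $\phi$ is bounded there. For $d\ge3$ it also follows, by Cauchy–Schwarz, from finiteness of the flux $\int_{\mathcal C}|\partial_u\phi|^2r^{d-1}du$.
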